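# Spectral duality for D-type quiver $\mathrm W_{\epsilon_1,\epsilon_2}$ algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal blocks of quiver $\mathrm W_{\epsilon_1,\epsilon_2}$ algebras are instanton sums of 4d $\mathcal N=2$ gauge theories, and for linear quivers they coincide with blocks of ordinary W algebras. We prove that this spectral duality extends to D-type quivers. For all $n$ and $N$ and a generic $\Omega$-background, the $D_n$ block with gauge group $\mathrm U(2N)^{n-2}\times \mathrm U(N)^2$ is a $\mathrm W_{2N}$ block with $n$ semi-degenerate fields, one generic primary and two $\mathbb Z_2$ twist fields. The affine $\widehat D_n$ block is a $\mathrm W_{2N}$ block with $n$ semi-degenerate fields and four twist fields. Both identities hold to all instanton orders, with explicit $\mathrm U(1)$ factors.

## 1 Introduction

The instanton sum of a 4d $\mathcal N=2$ quiver gauge theory can have two algebraic descriptions. Building on Kimura and Pestun [2], Nieri and Zenkevich [1] attached an algebra $\mathrm W_{\epsilon_1,\epsilon_2}(\Xi)$ to any quiver $\Xi$ and identified its conformal blocks with instanton sums. The gauge couplings are then momenta. In the AGT description [3] they are positions of fields of an ordinary W algebra. The equality of the two kinds of blocks is the spectral duality of [1]. It was formulated there for linear quivers and tested in examples with degenerate fields.

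**Linear quivers.** In type A the duality follows from the factorized matrix elements of Alba, Fateev, Litvinov and Tarnopolsky [4] and of Fateev and Litvinov [5]. Their 5d version was proved in [6,7]. Direct proofs from screening integrals, for four points and any rank, have recently been given in [8,9]. These arguments glue bi-fundamental factors along a chain and do not cover a trivalent node.

**D-type quivers.** The Seiberg-Witten curves of these theories are known [10,11]. Chacaltana, Distler and Tachikawa [12] realized them in class $\mathcal S$ of type $A_{2N-1}$ with twisted punctures, which suggests what the dual blocks should be. In 5d, the instanton sums were built from intertwiners and reflection states in [13,14], a construction on the quiver side of the duality. Twisted W blocks have been compared with instanton sums for other gauge groups in [15]. To our knowledge, no identity between D-type instanton sums and ordinary W blocks has been established.

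**Main result.** We prove
$$
Z[D_n]=\langle m|V(z_1)\cdots V(z_n)|\Omega\rangle ,\qquad
Z[\widehat D_n]=\langle\Omega|\,p^{d/2}\,V(z_1)\cdots V(z_n)|\Omega\rangle . \tag{1.1}
$$
The left-hand sides are $\mathrm W_{\epsilon_1,\epsilon_2}$ blocks with generic masses and Coulomb parameters. On the right, $V(z)$ is a semi-degenerate $\mathrm W_{2N}$ field dressed by a free boson, $d$ is the level, and $|\Omega\rangle$ is an explicit Gaussian state describing two twist fields. The instanton counting parameters are the simple roots of $D_n$ or $\widehat D_n$, written multiplicatively in the $z_i$ and $p$.

**Method.** The new ingredient is the fork identity (3.7): the state $V(z)|\Omega\rangle$ is a sum over the fixed points of $\mathrm U(N)\times\mathrm U(N)$. We show that $V(z)$ has two free field realizations on $|\Omega\rangle$. They are triangular in opposite directions, so a single term survives in each matrix element.

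Section 2 reviews the type A material in the form we need. Section 3 constructs the twist state and proves the fork identity. Section 4 derives (1.1), extracts the $\mathrm U(1)$ factors and works out examples, and section 5 lists open questions. Two appendices derive the type A formulas in our conventions.

## 2 Quiver blocks, W algebras and vertex operators

We set
$$
\epsilon=\epsilon_1+\epsilon_2,\qquad \sigma=-\epsilon_1\epsilon_2,\qquad \kappa=\sigma/\epsilon .
$$
Unless a relation is stated, parameters are generic, meaning that they avoid a countable union of hypersurfaces. All blocks are formal power series.

### 2.1 The quiver blocks

Let $\lambda$ be an $r$-tuple of Young diagrams based at $a=(a_1,\dots,a_r)$. We identify the box $(i,j)$ of the $A$-th diagram with its content $s=a_A+(j-1)\epsilon_1+(i-1)\epsilon_2$. Define $P_a(x)=\prod_A(x-a_A)$ and
$$
S(x)=\frac{(x-\epsilon_1)(x-\epsilon_2)}{x(x-\epsilon)}=S(\epsilon-x),\qquad
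Y_\lambda(x)=P_a(x)\prod_{s\in\lambda}S(x-s)=\frac{\prod_{s\ \rm addable}(x-s)}{\prod_{s\ \rm removable}(x-s-\epsilon)} . \tag{2.1}
$$
For $\mu$ based at $b$, possibly of another rank, the bi-fundamental factor is
$$
\mathsf N_{\mu\lambda}=\prod_{s\in\mu}P_a(s)\prod_{t\in\lambda}P_b(t+\epsilon)\prod_{s\in\mu,\,t\in\lambda}S(s-t). \tag{2.2}
$$
Up to a sign per box, this is the product of the Nekrasov functions $n_{\mu_A\lambda_B}(b_A-a_B)$ used in [1]. It is therefore a polynomial, and $\mathsf N_{\lambda\lambda}$ denotes its value at $b=a$. From (2.2),
$$
\frac{\mathsf N_{\mu+s,\lambda}}{\mathsf N_{\mu\lambda}}=Y_\lambda(s),\qquad
\frac{\mathsf N_{\mu,\lambda+t}}{\mathsf N_{\mu\lambda}}=Y_\mu(t+\epsilon),\qquad
\frac{\mathsf N_{\lambda+s,\lambda+s}}{\mathsf N_{\lambda\lambda}}=\kappa\,Y_\lambda(s+\epsilon)Y'_\lambda(s). \tag{2.3}
$$

By [1], the normalized $\mathrm W_{\epsilon_1,\epsilon_2}(\Xi)$ correlator with infinitely many screening charges is the instanton sum
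$$
Z[\Xi]=\sum_{\{\lambda^v\}}\ \prod_{v}\frac{\Lambda_v^{|\lambda^v|}}{\mathsf N_{\lambda^v\lambda^v}}\prod_{u\to v}\mathsf N_{\lambda^u\lambda^v}, \tag{2.4}
$$
where $\lambda^v$ is based at the Coulomb parameters $a^v$. Signs are absorbed in the $\Lambda_v$. Our quivers are trees, so bi-fundamental masses are absorbed in the $a^v$. We consider
$$
D_n:\ \ [0]\to1\to\cdots\to n-2\to\{n-1,\,n\},\qquad
\widehat D_n:\ \ \{0,\,1\}\to2\to\cdots\to n-2\to\{n-1,\,n\},
$$
with $n\ge2$ and $n\ge4$ respectively. Nodes in braces have rank $N$ and the others have rank $2N$. The flavour node $[0]$ carries empty diagrams based at the masses $m=(m_1,\dots,m_{2N})$.

### 2.2 The Miura operator

Take $r$ bosons with $[J_{A,k},J_{B,l}]=\sigma k\,\delta_{AB}\delta_{k+l,0}$, and write $J_A(y)=\sum_kJ_{A,k}y^{-k}$ and $J=\sum_AJ_A$. They act on the Fock module $F(a)$ with $J_{A,0}=a_A$, vacuum $|a\rangle$ and level operator $d$. With $D=y\partial_y$ and $x=\epsilon D$, the Miura operator is
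$$
L=(x-J_1(y))\cdots(x-J_r(y))=\sum_{k\in\mathbb Z}y^kL_k(x). \tag{2.5}
$$
The polynomial $L_k(x)$ raises the level by $k$. Its coefficients generate the product of $\mathrm W_r$ and the Heisenberg algebra of $J$ [16].

View $L$ as a block matrix indexed by levels. Since $L=x^r+O(x^{r-1})$, Gaussian elimination gives a unique factorization
$$
L=U_+\,Y(x)\,U_-,\qquad U_+=1-y\,e(x)+O(y^2),\qquad U_-=1-f(x)\,y^{-1}+O(y^{-2}), \tag{2.6}
$$
with coefficients rational in $x$. Related constructions are the factorization of W currents in [6] and the Lax operators of [17].

**Eigenbasis.** The module $F(a)$ has a basis $|\lambda\rangle$, with $|\emptyset\rangle=|a\rangle$, such that
$$
Y(x)|\lambda\rangle=Y_\lambda(x)|\lambda\rangle,\qquad
J_{-1}|\lambda\rangle=\sum_s\frac{|\lambda+s\rangle}{Y'_\lambda(s)},\qquad
J_1|\lambda\rangle=\kappa\sum_sY_{\lambda-s}(s+\epsilon)|\lambda-s\rangle . \tag{2.7}
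$$
This is the fixed point basis of [4,5,18], and (2.7) is derived in appendix A. We write $\langle\lambda|$ for the dual basis. A common shift of the $a_A$ only shifts $x$, so it leaves $|\lambda\rangle$ unchanged as a polynomial in the oscillators.

**Transposition.** Let $\bar A=r+1-A$, and let $\bar a$ be $a$ in reverse order. The anti-automorphism $J_{A,k}\mapsto J_{\bar A,-k}$, $y\mapsto y^{-1}$, $x\mapsto x$ fixes $L$ and exchanges $U_\pm$, so it fixes $Y$. It pairs $F(a)$ with $F(\bar a)$, and the two eigenbases are orthogonal. As $J_{\pm1}$ are adjoint, (2.7) and (2.3) give the norm $\mathsf N_{\lambda\lambda}$. We obtain the Cauchy identity [19,8]
$$
\exp\Big(\sum_{A}\sum_{k>0}\frac{J_{A,-k}\otimes J_{\bar A,-k}}{\sigma k}\Big)|a\rangle\otimes|\bar a\rangle=\sum_\lambda\frac{|\lambda\rangle\otimes|\lambda\rangle}{\mathsf N_{\lambda\lambda}} . \tag{2.8}
$$
Here and below, each diagram stays attached to its momentum when momenta are reordered.

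**Triangularity.** Split the bosons into a left and a right group, with levels $d'$ and $d''$, so that $L=L'L''$. In this paragraph, primes on operators label the groups. Then
$$
L=U'_+\,\big(Y'U'_-U''_+Y''\big)\,U''_- .
$$
The bracket never raises $d'$ and never lowers $d''$, and its part preserving both is $Y'Y''$. Gaussian elimination respects these properties, so $Y$ equals $Y'Y''$ plus terms which lower $d'$. The eigenvalues are distinct, hence
$$
\begin{aligned}
|\mu,\nu\rangle&=\mathsf N_{\mu\nu}\,|\mu\rangle\otimes|\nu\rangle+(\text{terms with }d'<|\mu|),\\
\langle\mu,\nu|&=\mathsf N_{\mu\nu}^{-1}\langle\mu|\otimes\langle\nu|+(\text{terms with }d'>|\mu|).
\end{aligned} \tag{2.9}
$$
To verify the leading coefficient, call it $C_{\mu\nu}$. Only leading terms contribute to $\langle\mu+s,\nu|J_{-1}|\mu,\nu\rangle$ and $\langle\mu,\nu|J_1|\mu,\nu+t\rangle$. Comparison with (2.7) gives $C_{\mu+s,\nu}=Y_\nu(s)C_{\mu\nu}$ and $C_{\mu,\nu+t}=Y_\mu(t+\epsilon)C_{\mu\nu}$, which is (2.3).

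### 2.3 Cyclic modules and reflections

We call a graded subspace of a Fock module *cyclic* if it is stable under $L$ and is spanned by products of the $L_k(u)$, with $k>0$ and $u\in\mathbb C$, acting on the vacuum.

*A tensor product of cyclic modules is cyclic once the momenta of the second factor are shifted by a generic constant $t$.* Indeed, $L=L'(x)L''(x-t)$. As $t\to\infty$, the operators $L_k(u)$ and $L_k(u+t)$, divided by suitable powers of $\pm t$, tend to $L'_k(u)$ and $L''_k(u)$. Products of the limits span each level, so products of the $L_k$ span it for all but finitely many $t$. In particular, $F(a)$ is cyclic for generic $a$.

For $r=2$, put $j=J_1-J_2$. Then
$$
L=x^2-Jx-\tfrac{\epsilon}{2}DJ+\tfrac14:\!J^2\!:-\,\sigma T,\qquad T=\frac{:\!j^2\!:-\,2\epsilon Dj}{4\sigma}, \tag{2.10}
$$
where $T$ is the Virasoro current on the cylinder. For generic $a_1-a_2$, the module $F(a_1,a_2)$ is a Verma module for $J$ and $T$, and its highest weight is symmetric in $a_1,a_2$. So there is a *reflection* $F(a_1,a_2)\to F(a_2,a_1)$ which commutes with $L$, preserves the vacuum and is rational in $a_1-a_2$. It is the Maulik-Okounkov R-matrix [18].

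Products of reflections permute the momenta of $F(a)$. They commute with $Y$ and $J$, so they preserve the vectors $|\lambda\rangle$. By cyclicity, two products realizing the same permutation are equal. By continuity, this equality persists at special momenta, provided that each factor exchanges two momenta with generic difference.

### 2.4 Vertex operators

Let $g=z-y$. A vertex operator $V(z)$ is a map from a submodule of $F(a)$ containing the vacuum to the completion of $F(b)$, such that
$$
L\,g\,V(z)=V(z)\,g\,L,\qquad \langle b|V(z)|a\rangle=1 . \tag{2.11}
$$
This is the additive form of the defining relation in [20,7].

**Uniqueness.** *If the source is cyclic and $b$ is generic, (2.11) has at most one solution.* The coefficient of $y^k$, for $k\ge1$, gives
$$
\langle b|V\,\big(zL_k(x)-L_{k-1}(x)\big)=-\delta_{k,1}P_b(x+\epsilon)\,\langle b|V . \tag{2.12}
$$
Let $\delta V$ be the difference of two solutions. Induction on the level in (2.12) gives $\langle b|\delta V=0$. If $\langle u|\delta V=0$, then $\langle u|L\,\delta V g=0$. The powers of $y$ in this series are bounded above, so $\langle u|L\,\delta V=0$. By transposition, the modes of $L$ generate all bras from $\langle b|$. Hence $\delta V=0$.

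**Matrix elements.** For generic $a$ and $b$, the solution exists and is given by the formula of [4,5], derived in appendix B:
$$
\langle\mu|V(z)|\lambda\rangle=z^{|\mu|-|\lambda|}\,\frac{\mathsf N_{\mu\lambda}}{\mathsf N_{\mu\mu}} . \tag{2.13}
$$

**Spectator bosons.** Consider
$$
\Gamma_-=\exp\sum_{k>0}\frac{J_kz^{-k}}{\kappa k}:\ F(c)\to F(c),\qquad
\Gamma_+=\exp\sum_{k>0}\frac{J_{-k}z^{k}}{\kappa k}:\ F(c)\to F(c+\epsilon).
$$
Moving $\Gamma_\pm$ through $x-J_A(y)$ conjugates it by $g$, so $L\Gamma_\pm g=g\Gamma_\pm L$. For two groups of bosons it follows that
$$
(L'\Gamma_-)(L''gV)=g\,(\Gamma_-L')(VL''),\qquad (L'V)(L''\Gamma_+g)=g\,(VL')(\Gamma_+L'').
$$
The intermediate products are well defined, because the matrix elements of $L'\Gamma_-$ and $\Gamma_+L''$ are Laurent polynomials in $y$. Thus
$$
\Gamma_-\otimes V(z)\quad\text{and}\quad V(z)\otimes\Gamma_+\quad\text{solve (2.11).} \tag{2.14}
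$$

**The $\mathrm U(1)$ part.** The coefficient of $x^{r-1}$ in (2.11) is $g\,[J(y),V]=-r\epsilon y\,V$. With $\alpha=\sum_A(b_A-a_A)$ and $\alpha'=\alpha-r\epsilon$, this gives
$$
V(z)=\exp\Big(\alpha\sum_{k>0}\frac{J_{-k}z^k}{r\sigma k}\Big)\exp\Big(-\alpha'\sum_{k>0}\frac{J_{k}z^{-k}}{r\sigma k}\Big)\,\Phi(z), \tag{2.15}
$$
where $\Phi$ commutes with the oscillators of $J$. The prefactor is the Carlsson-Okounkov dressing [21].

Taking $r-1$ spectators in (2.14) realizes $\Phi$ as an exponential whose charge is proportional to the first or last fundamental weight. It is thus the semi-degenerate $\mathrm W_r$ primary, of dimension $\Delta=(r-1)\alpha\alpha'/(2r\sigma)$, and (2.11) is its Ward identity. We have removed its overall power of $z$.

## 3 The twist state

### 3.1 Warming up: two bosons

Let $\mathcal K(c)\subset F(c,c-\epsilon)$ be generated from the vacuum by the negative modes of $J$ and $T$. By (2.10), the $L_k$ with $k>0$ give $J_{-k}$, and $T_{-k}$ up to terms built from $J$, so $\mathcal K(c)$ is cyclic. It is a proper submodule, since $T_{-1}$ kills the vacuum. Define
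$$
|\omega_c\rangle=\exp\sum_{k>0}\frac{J_{1,-k}J_{2,-k}-\epsilon J_{2,-2k}}{\sigma k}\ |c,c-\epsilon\rangle . \tag{3.1}
$$

*Every level component of $|\omega_c\rangle$ lies in $\mathcal K(c)$.* In terms of $J$ and $j$, the state is an exponential of the $J_{-k}$ applied to the value at $t=1$ of
$$
|t\rangle=\exp\sum_{k>0}\frac{t^k\,(2\epsilon j_{-2k}-j_{-k}^2)}{4\sigma k}\ |c,c-\epsilon\rangle .
$$
On this state $j_l$, for $l>0$, acts as $-t^lj_{-l}$, plus $2\epsilon t^{l/2}$ if $l$ is even. Insert this in
$$
4\sigma T_{-2k}=\sum_{0<l<2k}j_{-l}j_{l-2k}+2\epsilon(1-2k)j_{-2k}+2\sum_{l>0}j_{-2k-l}\,j_l
$$
and sum over $k$ with weight $t^{k-1}$. Products of two different oscillators cancel. The coefficient of $t^{k-1}j_{-2k}$ is $2\epsilon(1-2k)+4\epsilon(k-1)=-2\epsilon$. Hence
$$
\partial_t|t\rangle=-\sum_{k>0}t^{k-1}T_{-2k}|t\rangle , \tag{3.2}
$$
and the claim follows order by order in $t$. Equation (3.2) also says that $|t\rangle$ is the Virasoro vacuum in the coordinate $y+t/y$.

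### 3.2 Generalization: arbitrary rank

Now let $r=2N$ and $c=(c_1,\dots,c_N)$. We put each pair of bosons $(A,\bar A)$ in the state (3.1):
$$
|\Omega_c\rangle=\exp\sum_{A=1}^N\sum_{k>0}\frac{J_{A,-k}J_{\bar A,-k}-\epsilon J_{\bar A,-2k}}{\sigma k}\ |c,\bar c-\epsilon\rangle . \tag{3.3}
$$
Split the bosons into the first $N$ and the last $N$, and let $J''$ be the sum of the latter. By (2.8),
$$
|\Omega_c\rangle=\exp\Big(-\sum_{k>0}\frac{J''_{-2k}}{\kappa k}\Big)\sum_\mu\frac{|\mu\rangle\otimes|\mu\rangle}{\mathsf N_{\mu\mu}} . \tag{3.4}
$$

**Twist fields.** For $A\le N$ set $\phi_A(y)=c_A+\sum_{k>0}(J_{A,-k}y^k+J_{\bar A,-k}y^{-k})$, and let $h=(y+y^{-1})/(y-y^{-1})$. On $|\Omega_c\rangle$, for $|y|>1$,
$$
J_A(y)=\phi_A(y),\qquad J_{\bar A}(y)=\phi_A(y^{-1})-\epsilon h .
$$
Pass to the coordinate $w=y+y^{-1}$. The traceless currents $I_A(w)$ follow from the usual transformation law with background charge,
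$$
J_A-\frac{J}{2N}=(y-y^{-1})\,I_A+\epsilon\rho_Ah,\qquad \rho_A=N+\tfrac12-A .
$$
Let $\bar\phi$ be the mean of the $2N$ series $\phi_A(y^{\pm1})$. Then
$$
I_A=\frac{\phi_A(y)-\bar\phi}{\sqrt{w^2-4}}-\frac{\epsilon(N-A)\,w}{w^2-4},\qquad
I_{\bar A}=\frac{\phi_A(y^{-1})-\bar\phi}{\sqrt{w^2-4}}+\frac{\epsilon(N-A)\,w}{w^2-4}. \tag{3.5}
$$
Matrix elements of these currents are regular at finite $w\ne\pm2$. Around $w=\pm2$ they undergo $I_A\to-I_{\bar A}$, the diagram automorphism of $\mathfrak{sl}_{2N}$, and their worst singularity is a simple pole. So the $\mathrm W_{2N}$ part of $|\Omega_c\rangle$ is the state of two primary $\mathbb Z_2$ twist fields at $w=\pm2$, with $c$ labelling their fusion channel.

The momentum of each twist field is the residue of $I$ plus $\epsilon\rho$, namely
$$
\tfrac{\epsilon}{2}\,(N,\dots,1,-1,\dots,-N). \tag{3.6}
$$
The entries in parentheses are the non-zero weights of the principal $\mathfrak{sl}_2\subset\mathfrak{so}_{2N+1}$ in the vector representation. This is the embedding that labels the minimal twisted puncture $[2N+1]$ of [12].

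**The intermediate module.** The Fock module $F(c,\bar c-\epsilon)$ is not cyclic, so the uniqueness statement of section 2.4 does not apply to it. We need the following fact.

*Every level component of $|\Omega_c\rangle$ lies in a cyclic submodule $\mathcal K_c$.*

Let
$$
R:\ F(c,\bar c-\epsilon)\to\bigotimes_{A=1}^NF(c_A,c_A-\epsilon)
$$
be a product of reflections which never exchanges $c_B$ with $c_B-\epsilon$, for any $B$. By section 2.3, $R$ is an isomorphism independent of the chosen product, and
$$
\mathcal K_c=R^{-1}\big(\mathcal K(c_1)\otimes\cdots\otimes\mathcal K(c_N)\big)
$$
is cyclic. It suffices to show, for each $A$, that $R|\Omega_c\rangle$ lies level by level in the subspace whose $A$-th factor is $\mathcal K(c_A)$. The intersection of these subspaces is the tensor product above.

Fix $A$ and build $R$ in two steps. First permute the momenta within both halves, so that $c_A$ and $c_A-\epsilon$ reach positions $N$ and $N+1$. These reflections commute with $J''$ and preserve the $|\mu\rangle$. By (3.4), they turn $|\Omega_c\rangle$ into the state (3.3) with permuted $c$. The two middle bosons are now in the state $|\omega_{c_A}\rangle$, whose components lie in $\mathcal K(c_A)$.

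Next, go to the final ordering by a shortest sequence of moves in which this pair is treated as one block. Such a sequence never exchanges $c_B$ with $c_B-\epsilon$. Moving a boson of momentum $b$ across the block maps $F(b)\otimes\mathcal K(c_A)$ onto $\mathcal K(c_A)\otimes F(b)$, because $b-c_A$ is generic and both spaces are cyclic. The other moves do not touch the block. This proves the claim.

### 3.3 The fork identity

*Let $a$ and $c$ be generic $N$-tuples. There is a unique vertex operator from $\mathcal K_c$ to $F(a,c)$, and*
$$
\boxed{\ V(z)|\Omega_c\rangle=\sum_{\nu,\mu}\frac{z^{|\nu|-|\mu|}}{\mathsf N_{\nu\nu}\,\mathsf N_{\mu\mu}}\ |\nu,\mu\rangle\ } \tag{3.7}
$$
*where $\nu$ is based at $a$ and $\mu$ at $c$.*

To prove this, let $V_N$ denote the rank $N$ operator (2.13). By (2.14) we have two solutions of (2.11),
$$
\Gamma_-\otimes V_N:\ F(c,\bar c-\epsilon)\to F(c,a),\qquad
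V_N\otimes\Gamma_+:\ F(c,\bar c-\epsilon)\to F(a,\bar c).
$$
Reflections identify the two targets together with their eigenbases. By uniqueness, the two operators then agree on $\mathcal K_c$. Either of them therefore computes $\langle\nu,\mu|V(z)|\Omega_c^{(l)}\rangle$, where $|\Omega_c^{(l)}\rangle$ is the level $l$ component. Note from (3.4) that every term of $|\Omega_c\rangle$ has $d'\le d''$.

In the first realization, $\mu$ sits on the left. By (2.9) the bra is supported on $d'\ge|\mu|$, and $\Gamma_-$ cannot raise $d'$. Only terms of $|\Omega_c\rangle$ with $|\mu|\le d'\le d''$ contribute, so the matrix element vanishes for $l<2|\mu|$.

In the second realization, $\mu$ sits on the right. The bra is supported on $d''\le|\mu|$, and $\Gamma_+$ cannot lower $d''$. Only terms with $d'\le d''\le|\mu|$ contribute, so the matrix element vanishes for $l>2|\mu|$.

We evaluate the remaining case $l=2|\mu|$ in the second realization, where it forces $d'=d''=|\mu|$. Both $\Gamma_+$ and the exponential in (3.4) then act as the identity, and only the leading term of the bra contributes. By (2.13) the result is
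$$
\frac1{\mathsf N_{\nu\mu}}\,\frac{\langle\nu|V_N(z)|\mu\rangle}{\mathsf N_{\mu\mu}}=\frac{z^{|\nu|-|\mu|}}{\mathsf N_{\nu\nu}\mathsf N_{\mu\mu}},
$$
which proves (3.7).

**Remark.** The form of the target is forced by a fusion rule. For any momenta $a_B$,
$$
L_1(x)|a\rangle=-\sum_B\prod_{C<B}(x+\epsilon-a_C)\prod_{C>B}(x-a_C)\ J_{B,-1}|a\rangle .
$$
For the momenta $(c,\bar c-\epsilon)$, each term vanishes at $x=c_A-\epsilon$, and so does the vacuum eigenvalue of $L_0(x)$. Then (2.12) gives $P_b(c_A)=0$. A choice of twisted channel is thus a choice of $N$ of the $2N$ outgoing momenta. This is how the CFT splits $\mathrm U(2N)$ into $\mathrm U(N)\times\mathrm U(N)$.

## 4 $\mathrm W_{2N}/\mathrm W_{\epsilon_1,\epsilon_2}(D_n)$ spectral duality

### 4.1 Finite quivers

Between $V(z_i)$ and $V(z_{i+1})$, take the module $F(a^i)$ for $i\le n-2$ and $F(a^{n-1},a^n)$ for $i=n-1$. Then
$$
\boxed{\ Z[D_n]=\langle m|V(z_1)\cdots V(z_n)|\Omega_{a^n}\rangle\ } \tag{4.1}
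$$
with
$$
\Lambda_i=\frac{z_{i+1}}{z_i}\quad(1\le i\le n-1),\qquad \Lambda_n=\frac1{z_{n-1}z_n}. \tag{4.2}
$$
Indeed, insert the eigenbases, and use (3.7) for $V(z_n)$ and (2.13) for the other operators. By (2.2) we have $\mathsf N_{\lambda,(\nu,\mu)}=\mathsf N_{\lambda\nu}\mathsf N_{\lambda\mu}$, so $V(z_{n-1})$ supplies both arrows of the fork. Each choice of intermediate basis vectors gives the corresponding term of (2.4), with $\lambda^{n-1}=\nu$ and $\lambda^n=\mu$.

**Remark.** Since the equality is term by term, it extends to chiral ring insertions. Placing the Gauss factor $Y(x)$ after $V(z_i)$ inserts $Y_{\lambda^i}(x)$ in (2.4) for $i\le n-2$, and $Y_{\lambda^{n-1}}(x)Y_{\lambda^n}(x)$ for $i=n-1$. These are the observables from which the $qq$-characters are built.

### 4.2 Affine quivers

We need the transpose of (3.7). Transposition turns $g$ into $z-y^{-1}=-zy^{-1}(z^{-1}-y)$, and conjugating $L$ by $y$ shifts all momenta by $\epsilon$. Hence the transpose of $V(z^{-1})$, followed by this shift, solves (2.11) at the point $z$. With
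$$
\langle\Omega_c|=\langle c,\bar c+\epsilon|\exp\sum_{A=1}^N\sum_{k>0}\frac{J_{A,k}J_{\bar A,k}-\epsilon J_{A,2k}}{\sigma k},
$$
we obtain
$$
\langle\Omega_c|V(z)=\sum_{\nu,\mu}\frac{z^{|\mu|-|\nu|}\,\mathsf N_{(\nu,\mu),(\nu,\mu)}}{\mathsf N_{\nu\nu}\mathsf N_{\mu\mu}}\,\langle\nu,\mu| . \tag{4.3}
$$
The norm in the numerator cancels the denominator of (2.13) for the next vertex operator. Take $F(a^1,a^0)$ between $V(z_1)$ and $V(z_2)$, and the other modules as before. Using $p^{d/2}V(z)=V(p^{1/2}z)p^{d/2}$, we find term by term
$$
\boxed{\ Z[\widehat D_n]=\langle\Omega_{a^0}|\,p^{d/2}\,V(z_1)\cdots V(z_n)|\Omega_{a^n}\rangle\ } \tag{4.4}
$$
with (4.2) and $\Lambda_0=pz_1z_2$. In particular $p=\Lambda_0\Lambda_1(\Lambda_2\cdots\Lambda_{n-2})^2\Lambda_{n-1}\Lambda_n$ corresponds to the imaginary root.

The ket identifies $y$ with $1/y$, and the bra identifies $y$ with $1/(py)$. The block therefore lives on the $\mathbb Z_2$ quotient of the torus $\mathbb C^\times/p^{\mathbb Z}$, a sphere with four twist fields.

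### 4.3 The $\mathrm U(1)$ factor

The states and vertex operators factorize into a part built from $J$ and a traceless part. Thus (4.1) and (4.4) read
$$
Z[\Xi]=Z_{\mathrm U(1)}\ \mathcal F^{\rm tw}_{\mathrm W_{2N}}, \tag{4.5}
$$
where $\mathcal F^{\rm tw}_{\mathrm W_{2N}}$ is the twisted block of $\Phi(z_1)\cdots\Phi(z_n)$ in the coordinate $y$. Both factors are series with constant term $1$ in $z_{i+1}/z_i$, $z_n^{-2}$ and $pz_1^2$.

To compute $Z_{\mathrm U(1)}$, let $\alpha_i$ and $\alpha_i'=\alpha_i-2N\epsilon$ be the charges of $V(z_i)$ in (2.15), and set $\gamma=1/(2N\sigma)$. Normal ordering the vertex operators gives $\prod_{i<j}(1-z_j/z_i)^{\gamma\alpha_i'\alpha_j}$. Each oscillator $\beta=\sqrt{\gamma/k}\,J_k$ then contributes the Gaussian expectation value
$$
\begin{aligned}
&\big\langle e^{p^k\beta^2/2+p^{k/2}u\beta}\,e^{A\beta^\dagger}e^{-A'\beta}\,e^{\beta^{\dagger2}/2+u\beta^\dagger}\big\rangle\\
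&\qquad=\frac1{\sqrt{1-p^k}}\exp\Big(\frac{p^kA^2+A'^2-2p^kAA'}{2(1-p^k)}+u\,\frac{p^{k/2}(A+u)-A'}{1-p^{k/2}}\Big).
\end{aligned}
$$
Here $A=\sqrt{\gamma/k}\sum_i\alpha_iz_i^k$ and $A'=\sqrt{\gamma/k}\sum_i\alpha'_iz_i^{-k}$, while $u=-2N\epsilon\sqrt{\gamma/k}$ for even $k$ and $u=0$ for odd $k$. With $[\xi]=\prod_{l\ge0}(1-p^l\xi)$, the product over $k$ is
$$
Z_{\mathrm U(1)}=[p]^{-\frac12-\frac{N\epsilon^2}{\sigma}}\prod_{i}\bigg(\frac{[z_i^{-2}]\,[pz_i^2]}{[p]^2}\bigg)^{-\gamma\alpha_i\alpha_i'/2}\ \prod_{i<j}\frac{[z_j/z_i]^{\gamma\alpha_i'\alpha_j}\ [pz_i/z_j]^{\gamma\alpha_i\alpha_j'}}{[z_i^{-1}z_j^{-1}]^{\gamma\alpha_i'\alpha_j'}\ [pz_iz_j]^{\gamma\alpha_i\alpha_j}} . \tag{4.6}
$$
The factor for the finite quiver is the value at $p=0$.

### 4.4 Examples

**Virasoro blocks.** For $N=1$, equation (3.2) shows that the twist state only implements the change of coordinate $w=y+y^{-1}$. The Jacobians $(1-z_i^{-2})^{\Delta_i}$ cancel the single product in (4.6). For the $\mathrm U(2)^{n-2}\times\mathrm U(1)^2$ quiver we get
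$$
Z[D_n]=\prod_{i<j}\frac{(1-z_j/z_i)^{\alpha_i'\alpha_j/2\sigma}}{(1-z_i^{-1}z_j^{-1})^{\alpha_i'\alpha_j'/2\sigma}}\ \ \mathcal F_{\rm Vir}\big(z_1+z_1^{-1},\dots,z_n+z_n^{-1}\big). \tag{4.7}
$$
Here $\mathcal F_{\rm Vir}$ is the ordinary $(n+1)$-point block in the comb channel, divided by its leading monomial in the $z_i$. The external dimensions are $\Delta_i=\alpha_i\alpha_i'/4\sigma$ and, at infinity, $\Delta_0=((m_1-m_2)^2-\epsilon^2)/4\sigma$.

**An all-order check.** Take $N=1$ and $n=2$, so that $\alpha_1=m_1+m_2-a^1-a^2$ and $\alpha_2=a^1-a^2+\epsilon$. Since $w_1-w_2=z_1(1-\Lambda_1)(1-\Lambda_2)$, the three-point block is $\big((1-\Lambda_1)(1-\Lambda_2)\big)^{\Delta_0-\Delta_1-\Delta_2}$. Collecting exponents in (4.7) gives
$$
Z[D_2]=(1-\Lambda_1)^{-P_m(a^1+\epsilon)/\sigma}\,(1-\Lambda_2)^{-P_m(a^2+\epsilon)/\sigma}.
$$
Each factor is the known instanton sum of $\mathrm U(1)$ with two flavours, as $D_2=A_1\times A_1$ requires.

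**A factorization.** For $n=2$ and any $N$, the sum (2.4) is a product of two $\mathrm U(N)$ sums with $2N$ flavours. By (2.13), each is a four-point $\mathrm W_N$ block up to its $\mathrm U(1)$ factor. Hence the five-point $\mathrm W_{2N}$ block with two twist fields, two semi-degenerate fields and one generic primary factorizes. Up to $\mathrm U(1)$ factors, it is a product of two untwisted $\mathrm W_N$ blocks with cross-ratios $z_2/z_1$ and $1/(z_1z_2)$.

## 5 Conclusions and future directions

We have shown that the $\mathrm W_{\epsilon_1,\epsilon_2}$ blocks of the conformal $D_n$ and $\widehat D_n$ quivers of section 2.1 are twisted blocks of the ordinary $\mathrm W_{2N}$ algebra. Equivalently, the instanton part of the AGT relation holds for these theories at every rank.

Several questions remain open. We have not matched the one-loop determinants with structure constants of twist fields. Our identities concern formal series, and convergence of quiver instanton sums is studied in [22]. Quivers of type E, and D-type quivers with independent flavours at the fork, are not covered. Finally, the proof of (3.7) uses only reflections, triangularity and uniqueness of the vertex operator. Each has a $q$-deformed counterpart, so we expect a 5d version relating our twist state to the reflection states of [13].

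## A The eigenbasis

Consider the Benjamin-Ono Hamiltonian [5,18]
$$
H=\sum_A\Big(\sum_{i+j+k=0}\frac{:\!J_{A,i}J_{A,j}J_{A,k}\!:}{6\sigma}-\frac{a_A^3}{6\sigma}+\sum_{k>0}\frac{k-1}{2\kappa}J_{A,-k}J_{A,k}\Big)+\frac1\kappa\sum_{A<B}\sum_{k>0}kJ_{A,k}J_{B,-k}.
$$
Set $\widetilde H=H-x(x-\epsilon)/2\epsilon$ and $\Pi_\pm=\sum_{k>0}kJ_{\mp k}y^{\pm k}$. The Miura operator is an intertwiner (cf. [23]):
$$
[J_k-\kappa y^k,L]=0,\qquad (\widetilde H-\Pi_+)L=L(\widetilde H-\Pi_-). \tag{A.1}
$$
The first relation holds for each factor of $L$. For $r=1$, the second follows from $DJ=\Pi_+-\Pi_-$ and
$$
[H,J]=\Pi_+J-J\Pi_-+\tfrac\epsilon2D(\Pi_++\Pi_--J).
$$
For $L=L'L''$, write $H=H'+H''+X$. By the first relation, $X-\Pi_+''$ commutes with $L'$ and $X-\Pi_-'$ commutes with $L''$. The second relation follows by induction on $r$.

Any relation $G_+L=LG_-$ implies $U_+^{-1}G_+U_+\,Y=Y\,U_-G_-U_-^{-1}$, in which we compare powers of $y$. The second relation in (A.1) gives
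$$
[H,Y]=0,\qquad e(x)=(x-\mathrm{ad}\,H)^{-1}J_{-1},\qquad f(x)=(x+\mathrm{ad}\,H)^{-1}J_1 . \tag{A.2}
$$
Put $\hat J=YJ_{-1}Y^{-1}$ and $\tilde J=Y^{-1}J_1Y$. The first relation, for $k=\mp1$, gives
$$
\begin{aligned}
\hat J&=J_{-1}+\kappa\big(e(x)-e(x-\epsilon)\big)=S(x-\mathrm{ad}\,H)J_{-1},\\
\tilde J&=J_{1}+\kappa\big(f(x)-f(x-\epsilon)\big)=S(x+\mathrm{ad}\,H)J_{1},
\end{aligned} \tag{A.3}
$$
$$
(J_{-1}-\kappa y^{-1})U_+=U_+(\hat J-\kappa y^{-1}),\qquad U_-(J_1-\kappa y)=(\tilde J-\kappa y)U_-, \tag{A.4}
$$
$$
[f(x),J_{-1}]=\kappa\big(Y(x)^{-1}Y(x+\epsilon)-1\big). \tag{A.5}
$$

Assume that up to level $l$ there is a basis $|\lambda\rangle$ on which $Y$ and $H$ have eigenvalues $Y_\lambda$ and $E_\lambda=\sum_{s\in\lambda}s$. By (A.3), $\langle\mu|J_1|\lambda\rangle\ne0$ requires $Y_\lambda(x)=S(x-E_\lambda+E_\mu)Y_\mu(x)$. A product of factors $S(x-s)$ determines the points $s$, so $\mu$ is $\lambda$ with one box removed. Hence $f(x)|\lambda\rangle$ has poles only at removable boxes.

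Let $|\lambda|=l$. By (A.5), the function $\langle\lambda|J_1(x+E_\lambda-H)^{-1}J_{-1}|\lambda\rangle$ must have a pole at each addable box $s$. So the space $\mathbb C[H]J_{-1}|\lambda\rangle$ contains an eigenvector of $H$ with eigenvalue $E_\lambda+s$. By (A.2) and (A.3), $Y$ acts on this space as $Y_\lambda(x)S(x+E_\lambda-H)$, so its eigenvalue on that vector is $Y_{\lambda+s}$. We obtain one eigenvector for each $r$-tuple of size $l+1$. Their eigenvalues are distinct, and by counting they form a basis.

It remains to normalize, which we do as in [9]. By (A.3), $J_{-1}$ only adds boxes. Write $\xi_{\lambda,s}=\langle\lambda+s|J_{-1}|\lambda\rangle$. The diagonal and off-diagonal entries of (A.5) give
$$
\xi_{\lambda,s}\langle\lambda|J_1|\lambda+s\rangle=\kappa\,\frac{Y_\lambda(s+\epsilon)}{Y_\lambda'(s)},\qquad
\xi_{\lambda,s}\,\xi_{\lambda+s,t}\,S(t-s)=\xi_{\lambda,t}\,\xi_{\lambda+t,s}\,S(s-t).
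$$
By the second equation, the product of the non-zero numbers $\xi_{\lambda,s}Y'_\lambda(s)$ along a chain of diagrams does not depend on the order in which boxes are added. Rescaling the basis sets them all to $1$, and (2.7) follows.

## B The vertex operator

Define $V$ by (2.13). We show that it satisfies (2.11). Put $\hat V=Y(x+\epsilon)VY(x)^{-1}$ and $\tilde V=Y(x)^{-1}VY(x)$. Then
$$
\hat V=V-z\,\big(e(x)V-Ve(x)\big),\qquad z\tilde V=zV+f(x)V-Vf(x-\epsilon). \tag{B.1}
$$
Identities of this type appear in [24]. To check them, take matrix elements between $\langle\mu|$ and $|\lambda\rangle$. Both sides agree at $x=\infty$ and have only simple poles. In the first identity these lie at addable boxes of $\lambda$ and removable boxes of $\mu$. In the second they lie at addable boxes of $\mu$ and at $t+\epsilon$ with $t$ removable in $\lambda$. The residues agree by (2.3), (2.7), (A.2) and $\mathrm{Res}_{x=\epsilon}S(x)=-\kappa$.

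At order $x^{-1}$, (B.1) gives
$$
[J_{-1},V]=\alpha'z^{-1}V,\qquad [J_1,V]=\alpha zV. \tag{B.2}
$$
Now set $B_+=zV-y\hat V$ and $B_-=z\tilde V-yV$, so that $YB_-=B_+Y$. These operators satisfy
$$
(\hat J-\kappa y^{-1})B_+=B_+(\hat J-\kappa y^{-1}+\alpha'z^{-1}),\qquad
(\tilde J-\kappa y)B_-=B_-(\tilde J-\kappa y+\alpha z). \tag{B.3}
$$
Each equation involves three powers of $y$. One extreme power is trivial, and the other is (B.2) conjugated by $Y$. The middle power follows from (A.3) and (B.2) after subtracting (B.1) at two arguments differing by $\epsilon$.

Consider $X_+=VgU_+-U_+B_+$ and $X_-=U_-gV-B_-U_-$. By (A.4), (B.2) and (B.3),
$$
(J_{-1}-\kappa y^{-1})X_+=X_+(\hat J-\kappa y^{-1}+\alpha'z^{-1}),\qquad
(\tilde J-\kappa y)X_-=X_-(J_1-\kappa y+\alpha z).
$$
If $X_+\ne0$, the coefficient of its lowest power of $y$ commutes with $y$. It is then periodic and rational in $x$, hence constant. But every coefficient of $X_+$ vanishes as $x\to\infty$, where $U_\pm\to1$ and $B_\pm\to gV$. So $X_+=0$. The same argument with the highest power gives $X_-=0$. Therefore
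$$
LgV=U_+YB_-U_-=U_+B_+YU_-=VgL .
$$
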